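\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{\mathbb{H}}

\title[Totally Geodesic Hypersurfaces and the Einstein Tensor]
{Rigidity of Totally Geodesic Hypersurfaces\\ via the Einstein Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowe proved that a manifold with sectional curvature at most $-1$ is hyperbolic if it contains a well-distributed totally geodesic hyperbolic hypersurface. He deduced that all but finitely many closed totally geodesic hypersurfaces in a closed hyperbolic manifold are rigid. We give short proofs of both theorems. After a shift by a multiple of the metric, the Einstein tensor is nonnegative, is divergence free, and annihilates the normal to the hypersurface. One integration by parts then shows that it vanishes on every bounded region enclosed by lifts of the hypersurface.
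\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed minimal surface in a 3-manifold $N$ whose sectional curvature satisfies $K\leq -1$. The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{area}
\operatorname{Area}(\Sigma)\leq 2\pi|\chi(\Sigma)|,
\end{equation}
with equality exactly when $\Sigma$ is totally geodesic and hyperbolic, that is, of constant curvature $-1$. How much does such a surface know about the metric far away from it? Lowe \cite{Lo23} showed that equality in (\ref{area}) can occur in a closed $N$ that is not hyperbolic. He also showed that $N$ does have to be hyperbolic, in any dimension, once $\Sigma$ is sufficiently spread out. The purpose of this paper is to give a simpler proof of this rigidity.

Throughout, manifolds are smooth, connected and complete, hypersurfaces are immersed, and the ambient dimension is $n\geq 3$. Following \cite{Lo23}, call a hypersurface $\Sigma$ in $N$ \textit{well-distributed} if the universal cover $\tilde N$ is a union of embedded solid hypercubes, each hyperface of which is contained in a lift of $\Sigma$. The main result is the following.

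\begin{thm}[{\cite[Theorem 1.4]{Lo23}}]\label{main}
If a Riemannian $n$-manifold $N$ with $K\leq -1$ contains a well-distributed totally geodesic hyperbolic hypersurface $\Sigma$, then $N$ has constant curvature $-1$.
\end{thm}

Now let $\Sigma_1,\Sigma_2,\dots$ be closed totally geodesic hypersurfaces, with pairwise distinct images, in a closed hyperbolic $n$-manifold $M$.

\begin{thm}[{\cite[Theorem 1.5]{Lo23}}]\label{main2}
There is a $k_0$, depending only on $M$ and the sequence, with the following property. Let $N$ be a Riemannian $n$-manifold with $K\leq -1$, and let $F:M\to N$ be a homotopy equivalence. Suppose that $N$ contains a totally geodesic hyperbolic hypersurface $\Sigma'$ such that $\pi_1(\Sigma')$ injects onto a conjugate of $F_*\pi_1(\Sigma_k)$ for some $k>k_0$. Then $N$ is isometric to $M$.
\end{thm}

\begin{rem}
Completeness and the condition $n\geq 3$ are implicit in \cite{Lo23}. For $n=2$ the hypersurface is just a geodesic, and its being hyperbolic says nothing. The proof of Theorem \ref{main} in \cite{Lo23} takes $\Sigma$ to be closed, and in that case completeness of $N$ is automatic: $N-\Sigma$ has finitely many components, each lying in the image of a single hypercube, so $N$ is compact. We do not need $\Sigma$ to be closed, and the hypercubes can be replaced by arbitrary bounded open sets (Proposition \ref{key}).
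\end{rem}

\subsection{Related Work}

Lowe's proof of Theorem \ref{main} develops the boundary of a hypercube into $\HH^n$ and glues the hypercube to the exterior of the image. An induction using Rauch comparison fills in the planar polygons on the boundary by totally geodesic discs, and a topological argument shows that these discs account for all tangent 2-planes. For Theorem \ref{main2} he surrounds every geodesic by an interlocking chain of hypercubes of controlled shape. None of these constructions is needed here. We do keep two features of his proof of Theorem \ref{main2}: the equidistribution theorem of Mozes--Shah \cite{MS95}, and the use of the boundary at infinity to pass from $M$ to $N$.

Theorem \ref{main} is a relative of the gap theorems of Greene--Wu \cite{GW82} and Gromov \cite{BGS85}, which were developed by Schroeder--Strake \cite{SS89} and Schroeder--Ziller \cite{SZ90}. The closest recent results conclude that a convex body has constant curvature if $K$ attains its upper bound on the planes tangent to the boundary. They are due to Ghomi--Spruck \cite{GS22} and Ghomi--Hoisington--Raffaelli--Stavroulakis \cite{GHRS26} in dimension three, and to Ghomi \cite{Gh23} in all dimensions. Their proofs, like Lowe's, map the boundary isometrically into the model space. Part (2) of our Lemma \ref{tensor} is a contracted form of \cite[Lemma 2.2]{Gh23}. In another direction, Filip--Fisher--Lowe \cite{FFL24} obtain constant curvature from infinitely many closed totally geodesic hypersurfaces when the metric is analytic.

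The tools we use are classical. Pairing the contracted Bianchi identity with a vector field gives Schoen's Pohozaev identity \cite{Sc88}, and it also underlies formulas for the ADM mass \cite{MT16}. The sign of the Einstein tensor in negative curvature is the starting point of Chow--Hamilton \cite{CH04}. Testing a nonnegative divergence-free tensor against the squared distance is the virial argument, which Gao--Liu--Zhang \cite{GLZ26} recently applied to other rigidity questions about curvature. Our contribution is the observation that totally geodesic hyperbolic hypersurfaces give no boundary term in this argument, and that this alone proves Theorem \ref{main}.

In Section \ref{second} we work with hypersurfaces that cross every geodesic. These are the strongly filling hypersurfaces of Rubinstein--Sageev \cite{RS99}. The two lemmas of that section are not new in substance (compare Han \cite{Ha25} and Han--Jiang \cite{HJ26}), and we prove them in full.

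\subsection{Outline}

Section \ref{background} recalls the standard facts that we use. In Section \ref{first} we prove Theorem \ref{main}. The idea is to consider
\begin{equation}\label{defE}
E=\Ric-\frac{\scal}{2}\,g-\binom{n-1}{2}g .
\end{equation}
This tensor is nonnegative and divergence free, and it vanishes only where $K\equiv-1$. It also annihilates the unit normal $\nu$ to $\Sigma$. So if $\Box$ is one of the hypercubes and $f$ is half the squared distance to a point, then
\[
0=\int_{\partial\Box}E(\nabla f,\nu)=\int_{\Box}\langle E,\Hess f\rangle\geq\int_\Box \tr E ,
\]
and $E$ vanishes on $\Box$.

In Section \ref{second} we prove Theorem \ref{main2}. For large $k$ the hypersurface $\Sigma_k$ crosses every geodesic of $M$. This property can be read off at infinity, so it passes to $\Sigma'$. The lifts of $\Sigma'$ then cut $\tilde N$ into bounded pieces, and the argument above applies to each piece.

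\section{Background}\label{background}

\subsection{}\label{walls}
Let $(X,g)$ be a simply connected $n$-manifold with $K\leq -1$, and let $o\in X$. By the Cartan--Hadamard and Hessian comparison theorems \cite{Pe16}, $\exp_o$ is a diffeomorphism, and the function $f=\frac12 d(o,\cdot)^2$ is smooth and satisfies
\begin{equation}\label{hess}
\Hess f\geq g .
\end{equation}

A \textit{wall} will mean a complete totally geodesic hyperbolic hypersurface $P\subset X$. By the Gauss equation, $K=-1$ on every 2-plane tangent to a wall. If $o\in P$ then $P=\exp_o(T_oP)$, so $P$ is closed and embedded. Moreover $\exp_o$ extends to a homeomorphism from the radial compactification of $T_oX$, a closed ball, onto $X\cup\partial_\infty X$, and the equatorial disc corresponds to $P\cup\partial_\infty P$. Thus $P$ has two sides in $X$, and $\partial_\infty P$ has two sides in $\partial_\infty X$.

We say that a complete geodesic \textit{crosses} $P$ if it meets $P$ transversely. This condition is open in the geodesic and in $P$. Taking $o$ to be the point of intersection, we see that such a geodesic meets $P$ only once, and runs from one side of $P$ to the other, as do its endpoints at infinity. Conversely, a geodesic whose endpoints lie on opposite sides of $\partial_\infty P$ must meet $P$. It cannot be tangent to $P$, since it would then lie in $P$. Hence
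\begin{equation}\label{cross}
\text{a geodesic crosses $P$ if and only if $\partial_\infty P$ separates its endpoints.}
\end{equation}
Any two distinct points of $\partial_\infty X$ are the endpoints of a geodesic.

\subsection{}\label{boundary}
A homotopy equivalence $F:M\to N$ between closed negatively curved manifolds lifts to an equivariant quasi-isometry of their universal covers. This induces a homeomorphism $F_\infty:\partial_\infty\tilde M\to\partial_\infty\tilde N$ \cite[I.8.19 and III.H.3.9]{BH99}. By equivariance, $F_\infty$ takes the limit set of a subgroup $\Lambda\subset\pi_1(M)$ to the limit set of $F_*\Lambda$. If $M$ and $N$ are both hyperbolic, then they are isometric by Mostow's rigidity theorem \cite{Mo73}.

\subsection{}
Let $M$ and $\Sigma_k$ be as in Theorem \ref{main2}, and let $Gr_{n-1}(M)$ be the bundle of tangent hyperplanes of $M$. Push the normalized volume of $\Sigma_k$ forward by $x\mapsto T_x\Sigma_k$ to get a probability measure $\mu_k$ on $Gr_{n-1}(M)$. The next statement is a standard case of \cite[Theorem 1.1]{MS95}, which rests on Ratner's theorem \cite{Ra91}. It is used only for Theorem \ref{main2}.

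\begin{thm}[Mozes--Shah]\label{ms}
The measures $\mu_k$ converge in the weak-$*$ topology to the normalized Riemannian volume of $Gr_{n-1}(M)$. In particular, each nonempty open subset of $Gr_{n-1}(M)$ contains a tangent hyperplane of $\Sigma_k$ for all large $k$.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{first}

Let $X$ be as in \ref{walls} and let $E$ be the symmetric tensor (\ref{defE}). We use the metric to regard $E$ also as an endomorphism of $TX$.

\begin{lem}\label{tensor}
The tensor $E$ has the following properties.
\begin{enumerate}
\item $E\geq0$, and $\tr E$ vanishes at a point only if $K\equiv-1$ at that point.
\item $E\nu=0$ whenever $\nu$ is a unit normal to a wall.
\item $\dv E=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be any orthonormal basis at a point, and let $K_{ij}$ be the sectional curvature of the plane spanned by $e_i$ and $e_j$. Since $\Ric(e_n,e_n)=\sum_{i<n}K_{in}$ and $\scal=2\sum_{i<j}K_{ij}$, we have
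\begin{equation}\label{formula}
E(e_n,e_n)=\sum_{i<j<n}(-1-K_{ij}).
\end{equation}
Each term is nonnegative, so $E\geq0$. If $\tr E=0$, then $E=0$ and each term vanishes. As $n\geq3$, one of the terms is $-1-K_{12}$, and $e_1,e_2$ can be chosen to span any given 2-plane. This proves (1).

If $e_n=\nu$ is normal to a wall, then every term in (\ref{formula}) is zero. So $E(\nu,\nu)=0$, and since $E\geq0$ this implies (2). Finally, (3) is the contracted Bianchi identity $\dv\Ric=\frac12\,d\scal$.
\end{proof}

\begin{prop}\label{key}
Let $W\subset X$ be a union of countably many walls, and let $\Omega\subset X$ be a bounded open set with $\partial\Omega\subset W$. Then $K\equiv-1$ on $\overline\Omega$.
\end{prop}

\begin{proof}
With $f$ as in (\ref{hess}), set $Y=E\nabla f$. The field $Y$ is tangent to every wall, because $\langle Y,\nu\rangle=\langle\nabla f,E\nu\rangle=0$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis for $E$ at a point, with eigenvalues $\lambda_i\geq0$. Since $\dv E=0$,
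\[
\dv Y=\langle E,\Hess f\rangle=\sum_i\lambda_i\Hess f(e_i,e_i)\geq\tr E\geq0 .
\]
By Lemma \ref{tensor}(1) and continuity, it is now enough to show that $\int_\Omega\dv Y=0$.

If $\partial\Omega$ is piecewise smooth, this is the divergence theorem. The following argument needs no regularity. Multiply $Y$ by a compactly supported smooth function equal to $1$ near $\overline\Omega$, and let $\phi_t$ be the flow of the resulting field. This field is still tangent to every wall, so $\phi_t(W)=W$ for all $t$. A flow line through a point of $\Omega-W$ therefore avoids $W$. In particular it avoids $\partial\Omega$, so it stays in $\Omega-W$. Thus $\phi_t(\Omega-W)=\Omega-W$. As $W$ has measure zero,
\[
0=\frac{d}{dt}\Big|_{t=0}\vol\big(\phi_t(\Omega-W)\big)=\int_\Omega\dv Y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=\tilde N$, and let $W$ be the union of the lifts of $\Sigma$, which are countably many walls. Applying Proposition \ref{key} to the interior of each hypercube shows that $K\equiv-1$ on that hypercube. The hypercubes cover $\tilde N$.
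\end{proof}

\begin{rem}
The hypersurface enters only through the values of $K$ on its tangent planes. Suppose that $X$ is simply connected with $K\leq a\leq0$, and that $K=a$ on all 2-planes tangent to the boundary of a compact smooth domain. Replacing the last term of (\ref{defE}) by $+a\binom{n-1}{2}g$ and using the divergence theorem, the same computation gives $K\equiv a$ on the domain. No convexity is required, in contrast to \cite{GS22,Gh23,GHRS26}.
\end{rem}

\section{Proof of Theorem \ref{main2}}\label{second}

Say that a closed totally geodesic hyperbolic hypersurface \textit{fills} if every complete geodesic in the universal cover crosses one of its lifts. For a unit tangent vector $v$, write $c_v$ for the geodesic with $c_v'(0)=v$.

\begin{lem}\label{eventually}
There is a $k_0$ such that $\Sigma_k$ fills $M$ for all $k>k_0$.
\end{lem}

\begin{proof}
Let $v$ be a unit tangent vector of $\HH^n$. The geodesic $c_v$ crosses the wall tangent to $v^\perp$. So there is an $\epsilon>0$ such that $c_v$ crosses every wall having a tangent space within $\epsilon$ of $v^\perp$ in $Gr_{n-1}(\HH^n)$. Isometries act transitively on unit vectors, so one $\epsilon$ works for all $v$.

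Cover $Gr_{n-1}(M)$ by finitely many open balls of radius $\epsilon/2$. By Theorem \ref{ms}, for all large $k$ each ball contains a tangent hyperplane of $\Sigma_k$. For such $k$, every $v^\perp$ is within $\epsilon$ of a tangent space to a lift of $\Sigma_k$.
\end{proof}

\begin{lem}\label{bounded}
Let $N$ be closed with $K\leq-1$, and suppose that $\Sigma'$ fills $N$. Let $W\subset\tilde N$ be the union of the lifts of $\Sigma'$. Then every component of $\tilde N-W$ is bounded.
\end{lem}

\begin{proof}
Let $U_L$ be the set of unit tangent vectors $v$ of $\tilde N$ such that $c_v$ crosses a lift of $\Sigma'$ at some time $|t|<L$. These sets are open, increase with $L$, and are invariant under $\pi_1(N)$. They exhaust the unit tangent bundle of $\tilde N$, on which $\pi_1(N)$ acts cocompactly, so some $U_L$ is everything. Consequently two points at distance at least $2L$ lie on opposite sides of some lift, and cannot belong to the same component of $\tilde N-W$.
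\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $k_0$ from Lemma \ref{eventually}. The manifolds $N$ and $\Sigma'$ are homotopy equivalent to closed manifolds of the same dimension, namely $M$ and $\Sigma_k$. So they have nonzero top homology mod $2$, and they are closed.

We claim that $\Sigma'$ fills $N$. Let $c'$ be a geodesic in $\tilde N$, and let $c$ be the geodesic in $\HH^n$ whose endpoints $F_\infty$ takes to those of $c'$. Since $k>k_0$, the geodesic $c$ crosses some lift $P$ of $\Sigma_k$. A conjugate $\Lambda$ of $\pi_1(\Sigma_k)$ preserves $P$ and acts cocompactly on it. By hypothesis $F_*\Lambda$ is a conjugate of $\pi_1(\Sigma')$, so it preserves a lift $P'$ of $\Sigma'$ and acts cocompactly on it. The limit sets of these two groups are $\partial_\infty P$ and $\partial_\infty P'$, so $F_\infty(\partial_\infty P)=\partial_\infty P'$ by \ref{boundary}. By (\ref{cross}), $\partial_\infty P$ separates the endpoints of $c$. Therefore $\partial_\infty P'$ separates the endpoints of $c'$, and (\ref{cross}) shows that $c'$ crosses $P'$. This proves the claim.

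The union $W$ of the lifts of $\Sigma'$ is closed, because $\Sigma'$ is compact. By Lemma \ref{bounded}, each component of $\tilde N-W$ is then a bounded open set with boundary in $W$. Proposition \ref{key} gives $K\equiv-1$ on the dense set $\tilde N-W$, and hence everywhere. By Mostow's rigidity theorem, $N$ is isometric to $M$.
\end{proof}

\begin{thebibliography}{GHRS26}

\bibitem[BGS85]{BGS85} W. Ballmann, M. Gromov, and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.

\bibitem[BH99]{BH99} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CH04]{CH04} B. Chow and R. Hamilton, \emph{The cross curvature flow of 3-manifolds with negative sectional curvature}, Turkish J. Math. 28 (2004), 1--10.

\bibitem[FFL24]{FFL24} S. Filip, D. Fisher, and B. Lowe, \emph{Finiteness of totally geodesic hypersurfaces}, arXiv:2408.03430.

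\bibitem[GLZ26]{GLZ26} M. Gao, Y. Liu, and G. Zhang, \emph{Curvature sign rigidity and sharp pointwise pinching thresholds}, arXiv:2609.07252.

\bibitem[Gh23]{Gh23} M. Ghomi, \emph{Convexity and rigidity of hypersurfaces in Cartan-Hadamard manifolds}, arXiv:2308.15454.

\bibitem[GHRS26]{GHRS26} M. Ghomi, J. A. Hoisington, M. Raffaelli, and J. I. Stavroulakis, \emph{Total absolute curvature and rigidity of surfaces in Cartan-Hadamard manifolds}, arXiv:2604.25024.

\bibitem[GS22]{GS22} M. Ghomi and J. Spruck, \emph{Rigidity of nonpositively curved manifolds with convex boundary}, arXiv:2210.05588.

\bibitem[GW82]{GW82} R. E. Greene and H. Wu, \emph{Gap theorems for noncompact Riemannian manifolds}, Duke Math. J. 49 (1982), 731--756.

\bibitem[Ha25]{Ha25} X. H. Han, \emph{Nearly geodesic surfaces are filling}, arXiv:2502.01134.

\bibitem[HJ26]{HJ26} X. H. Han and R. Jiang, \emph{Asymptotically geodesic hypersurfaces and the fundamental groups of hyperbolic manifolds}, arXiv:2603.24869.

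\bibitem[Lo23]{Lo23} B. Lowe, \emph{Rigidity of totally geodesic hypersurfaces in negative curvature}, arXiv:2306.01254.

\bibitem[MT16]{MT16} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. 144 (2016), 753--761.

\bibitem[Mo73]{Mo73} G. D. Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, Princeton Univ. Press, 1973.

\bibitem[MS95]{MS95} S. Mozes and N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15 (1995), 149--159.

\bibitem[Pe16]{Pe16} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

\bibitem[Ra91]{Ra91} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991), 545--607.

\bibitem[RS99]{RS99} J. H. Rubinstein and M. Sageev, \emph{Intersection patterns of essential surfaces in 3-manifolds}, Topology 38 (1999), 1281--1291.

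\bibitem[Sc88]{Sc88} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.

\bibitem[SS89]{SS89} V. Schroeder and M. Strake, \emph{Local rigidity of symmetric spaces of nonpositive curvature}, Proc. Amer. Math. Soc. 106 (1989), 481--487.

\bibitem[SZ90]{SZ90} V. Schroeder and W. Ziller, \emph{Local rigidity of symmetric spaces}, Trans. Amer. Math. Soc. 320 (1990), 145--160.

\end{thebibliography}

\end{document}
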